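\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\hl}{\widehat{\mathfrak{l}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Parabolic induction at central charge zero]{Parabolically induced modules of central charge zero for affine Kac-Moody algebras}
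\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a module over an affine Lie algebra, induced from an arbitrary irreducible module $N$ of central charge zero over an infinite dimensional Levi factor, is irreducible. The only obstruction is a linear recurrence attached to a simple root outside the Levi factor. Among the twists of $N$ by characters, this obstruction occurs on at most one hyperplane for each such root. The irreducible quotient is itself induced from the Levi factor obtained by adjoining the obstructing roots. The method also shows that there is no obstruction at nonzero central charge.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\G$ is an affine Kac-Moody algebra, twisted or untwisted, and $c$ spans its center.

A conjecture of Futorny (\cite{F2}, Conjecture 8.1) predicts that every irreducible weight $\G$-module is either dense or a quotient of a parabolically induced module. To make use of such a description one has to know when an induced module is irreducible, and what its irreducible quotient is otherwise. We study these questions for parabolic subalgebras with an infinite dimensional Levi factor. The corresponding non standard highest weight theory goes back to Jakobsen and Kac \cite{JK}, Futorny \cite{F1} and Cox \cite{Co}.

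For nonzero central charge, induction has been shown to preserve irreducibility for larger and larger classes of inducing modules \cite{FK1}, \cite{BBFK}. Futorny and Kashuba \cite{FK2} treated admissible tensor modules, and Guerrini, Kashuba, Morales, de Oliveira and Santos \cite{GKMOS} removed the admissibility assumption. Whittaker modules were considered in \cite{CF} and \cite{FT}. These results rest on the commutation relations of the Heisenberg subalgebra.

At central charge zero the Heisenberg subalgebra acts commutatively, and induction does not always preserve irreducibility. This case includes the loop modules of Chari and Pressley \cite{Ch}, \cite{CP} and the non standard unitarizable modules of \cite{JK}. Futorny showed that a reduced Imaginary Verma module is irreducible exactly when its highest weight is nonzero on all simple coroots (\cite{F1}, see also \cite{AFO}). He also described the irreducible quotients of Verma type and generalized Verma type modules in general position \cite{F3}. Wilson \cite{W} studied highest weight zero for $A_1^{(1)}$. Highest weight modules with finite multiplicities are governed by exp-polynomial functions \cite{BZ}, and their characters are studied in \cite{CHZ}. For Verma modules over the loop-Virasoro algebra, an irreducibility criterion in terms of recurrences was given in \cite{GLZ}. We know of no earlier result at central charge zero that applies to an arbitrary inducing module. Our purpose is to prove one.

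We realize $\G$ by means of a simple finite dimensional Lie algebra $\g$, with simple roots $\Pi$, and a diagram automorphism $\sigma$. For $x\in\g$ and $n\in\Z$ let $x_{(n)}\in\G$ be the corresponding mode; in the untwisted case $x_{(n)}=x\otimes t^n$. A $\sigma$-stable subset $J\subset\Pi$ defines a Levi subalgebra $\fl_J$ of $\g$, and a parabolic subalgebra $\cP_J$ of $\G$ whose Levi factor $\hl_J$ is the affinization of $\fl_J$. For an irreducible $\hl_J$-module $N$ let $M_J(N)$ be the induced $\G$-module and $L_J(N)$ its irreducible quotient. Details are given in Sections \ref{s2} and \ref{s3}.

For $\beta\in\Pi\setminus J$ let $V_\beta^{\pm}\subset\g$ be the sum of the root spaces with roots in $\pm\beta+\Z J$. Suppose that $cN=0$. We call $N$ {\em $\beta$-degenerate} if there is a nonzero element $\sum_i f_it^{n_i}\otimes v_i$ of $V_\beta^-[t^{\pm1}]\otimes N$ such that
\begin{equation}\label{eq-rec}
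\sum_i\,[e,f_i]_{(n+n_i)}\,v_i=0\qquad\text{for all } e\in V_\beta^+,\ n\in\Z .
\end{equation}
Let $\Lambda_J$ be the space of $\sigma$-invariant characters of $\fl_J$, and let $N_\lambda$ be the twist of $N$ by $\lambda\in\Lambda_J$. Let $h_\beta$ correspond to $\beta$ under the Killing form. The numbers $\lambda(h_\beta)$, one for each $\sigma$-orbit in $\Pi\setminus J$, are coordinates on $\Lambda_J$.

\begin{theorem}\label{the-main}
Let $N$ be any irreducible $\hl_J$-module of central charge zero.
\begin{itemize}
\item[(i)] $M_J(N)$ is irreducible if and only if there is no $\beta\in\Pi\setminus J$ for which $N$ is $\beta$-degenerate.
\item[(ii)] For each $\beta\in\Pi\setminus J$, the set of $\lambda\in\Lambda_J$ such that $N_\lambda$ is $\beta$-degenerate is either empty or a single hyperplane $\lambda(h_\beta)=\mathrm{const}$. Hence the $\lambda$ for which $M_J(N_\lambda)$ is reducible form a union of hyperplanes, at most one for each $\sigma$-orbit in $\Pi\setminus J$.
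\item[(iii)] Let $J'$ consist of $J$ and all $\beta$ for which $N$ is $\beta$-degenerate. Let $N'$ be the irreducible quotient of the $\hl_{J'}$-module parabolically induced from $N$. Then
$$L_J(N)\simeq M_{J'}(N').$$
\end{itemize}
\end{theorem}

The module $N$ need not be a weight module, a tensor module or a smooth module. By (ii), every such $N$ gives a family of irreducible $\G$-modules of central charge zero, parametrized by a dense open subset of $\Lambda_J$. The bound in (ii) is attained by the trivial module. In Section \ref{s6} we make the criterion explicit for weight modules over the Heisenberg subalgebra and for smooth modules over any $\hl_J$. In the first case we find that $L_\emptyset(N)$ is always fully induced from a module with finite dimensional weight spaces.

With little extra work the same arguments cover the other central charges. For the subalgebras $\cP_J$ this removes all the conditions on the inducing module in \cite{FK2} and \cite{GKMOS}.

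\begin{theorem}\label{the-nonzero}
If $N$ is any irreducible $\hl_J$-module of nonzero central charge, then $M_J(N)$ is irreducible.
\end{theorem}

Our substitute for the Heisenberg relations is locality: currents commute after multiplication by a discriminant. For $A_1^{(1)}$, discriminants were used in \cite{W} to construct singular vectors. The main step towards (ii) is Theorem \ref{the-sub}. It attaches to $N$ a finite dimensional Lie algebra that constrains all recurrences in $N$ at once.

\section{Preliminaries}\label{s2}

Our reference for affine Lie algebras is \cite{K}. Tensor products are over $\C$. Let $\h$ be the Cartan subalgebra of $\g$, let $(\,,)$ be the Killing form, let $r\in\{1,2,3\}$ be the order of $\sigma$, and put $\zeta=e^{2\pi i/r}$. Extend $\sigma$ to $\g[t^{\pm1}]$ by $\sigma(xt^n)=\zeta^{-n}\sigma(x)t^n$. For a $\sigma$-stable subspace $\mathfrak a\subset\g$ let $\cL(\mathfrak a)$ be the space of fixed points in $\mathfrak a[t^{\pm1}]$. Then $\G=\cL(\g)\oplus\C c\oplus\C d$, with the bracket given by restricting
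$$[xt^m,yt^n]=[x,y]t^{m+n}+\tfrac mr\,\delta_{m+n,0}(x,y)c,\qquad [d,xt^n]=nxt^n .$$

Put $\Tr=1+\sigma+\dots+\sigma^{r-1}$ and $x_{(n)}=\Tr(xt^n)$. We have
\begin{equation}\label{eq-tr}
\sum_{i=0}^{r-1}t^{-i}\Tr(t^iF)=rF,\qquad F\in\g[t^{\pm1}].
\end{equation}
In particular, $\cL(\mathfrak a)$ spans $\mathfrak a[t^{\pm1}]$ over $\C[t^{\pm1}]$. For $x,x'\in\g$ and $F=\sum_jF_jt^j\in\cL(\g)$, direct computation gives
\begin{align}
[x_{(m)},F]&=\sum_j[x,F_j]_{(m+j)}+m(x,F_{-m})c,\label{eq-com1}\\
[x_{(m)},x'_{(n)}]&=\sum_{s=0}^{r-1}\zeta^{-sn}\Big([x,\sigma^sx']_{(m+n)}+m\delta_{m+n,0}(x,\sigma^sx')c\Big).\label{eq-com2}
\end{align}

On all our modules $c$ acts by a scalar $k$, the central charge. Put $x(z)=\sum_nx_{(n)}z^{-n}$. A {\em field} is a $\C[z^{\pm1}]$-linear combination of the series $x(z)$ and the identity operator. By \eqref{eq-com2}, any two fields satisfy the locality relation
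$$(z^r-y^r)^2[a(z),b(y)]=0 .$$
Therefore, if $D=D(y_1,\dots,y_p)=\prod_{i<j}(y_i^r-y_j^r)^2$, the factors of a product of fields $D\,a_1(y_1)\cdots a_p(y_p)$ may be written in any order.

The following convention lets us treat all central charges together. A formal series is {\em negligible in $y_1,\dots,y_p$} if there is $C\ge0$ such that its coefficient at $y_1^{n_1}\cdots y_p^{n_p}$ vanishes whenever $|n_i|\ge C$ for all $i$. {\em When $k=0$ we require $C=0$, so that negligible means zero.} When $k\ne0$, the negligible series in one variable are the Laurent polynomials. Negligibility is preserved by sums, by multiplication by Laurent polynomials, and by applying a field in a new variable. A series negligible in some of its variables is negligible in any larger set of variables.

\section{Parabolic induction}\label{s3}

\subsection{Parabolic subalgebras}

Let $J\subset\Pi$ be $\sigma$-stable. Define a grading $\g=\bigoplus_j\g_j$ by giving degree $0$ to the roots in $J$ and degree $1$ to the other simple roots. Put
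$$\fl_J=\g_0,\qquad \n_J=\bigoplus_{j>0}\g_j,\qquad \n_J^-=\bigoplus_{j<0}\g_j,$$
$$\hl_J=\cL(\fl_J)\oplus\C c\oplus\C d,\qquad \cP_J=\hl_J\oplus\cL(\n_J).$$
For $J\neq\Pi$ these are the parabolic subalgebras of type II considered in \cite{FK2}, Section 3.2. We omit the index $J$ when it is fixed.

We use the following standard facts. We have $\g_{\pm1}=\bigoplus_{\beta\notin J}V_\beta^\pm$, and $[V_\beta^+,V_{\beta'}^-]=0$ for $\beta\ne\beta'$. The $\fl$-module $V_\beta^-$ is irreducible with highest weight $-\beta$, and the Killing form identifies its dual with $V_\beta^+$. For $j\ge2$ we have $\g_j=[\g_1,\g_{j-1}]$. By invariance of the form, no nonzero element of $\g_{-j}$ then commutes with $\g_1$. Hence
\begin{equation}\label{eq-trans}
\big(\g/(\fl\oplus\n)\big)^{\n}=\g_{-1}.
\end{equation}

\subsection{Induced modules}

Let $N$ be an irreducible $\hl$-module, and let $\cL(\n)$ act on it by zero. The {\em generalized Imaginary Verma module} is
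$$M_J(N)=U(\G)\otimes_{U(\cP_J)}N=U(\cL(\n^-))\otimes N .$$
Since $N$ has at most countable dimension, the central elements of $\hl$ act on it by scalars. This applies to $c$, and to the element of $\h^\sigma$ that defines the grading of $\g$. So $M_J(N)$ is graded by nonpositive integers, with $N$ in degree zero, and all its submodules are graded. It therefore has a unique irreducible quotient $L_J(N)$.

\begin{proposition}\label{prop-inv}
A nonzero quotient $Q$ of $M_J(N)$ is irreducible if and only if $Q^{\cL(\n)}=N$.
\end{proposition}

\begin{proof}
The top component of a nonzero submodule consists of invariants. So if $Q^{\cL(\n)}=N$, every nonzero submodule contains $N$ and equals $Q$. Conversely, a nonzero invariant of negative degree generates a submodule concentrated in negative degrees.
\end{proof}

For $J\subset J'$ all of this remains true with $\G$ replaced by $\hl_{J'}$ and $\n$ by $\n_J\cap\fl_{J'}$.

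An element $\lambda\in\Lambda_J$ defines the character of $\hl$ that sends $\sum_jF_jt^j$ to $\lambda(F_0)$ and kills $c$ and $d$. We put $N_\lambda=N\otimes\C_\lambda$. Thus the twist adds the constant $r\lambda(x)$ to $x(z)$. By Schur's lemma,
\begin{equation}\label{eq-schur}
\lambda([e,f])=\lambda(h_\beta)(e,f),\qquad e\in V_\beta^+,\ f\in V_\beta^- .
\end{equation}

\subsection{Systems of recurrences}

Let $\e=\fl\oplus\C\one$ be the direct sum of $\fl$ and a one dimensional Lie algebra. Let $\one(z)$ be the identity operator, so that $\one_{(n)}=\delta_{n,0}$.

A {\em system} is a pair $(W,A)$, where $W$ is a finite dimensional $\fl$-module and $A$ is an $\fl$-submodule of $\Hom(W,\e)$. Each $\alpha\in\Hom(W,\e)$ defines a $\C[z^{\pm1}]$-linear map
$$\alpha(z):(W\otimes N)[z^{\pm1}]\to N[[z^{\pm1}]],\qquad f\otimes v\mapsto(\alpha f)(z)v .$$
We combine the maps $\alpha(z)$, $\alpha\in A$, into one map $A(z)$ with values in $(A^*\otimes N)[[z^{\pm1}]]$. A {\em solution} is an element $w$ such that $A(z)w$ is negligible. The system is {\em singular} on $N$ if it has a nonzero solution. The {\em components} of $w$ are the vectors $(\xi\otimes1)w\in N$, where $\xi$ is a linear functional on $W[z^{\pm1}]$.

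For $a\in\C$ let $A_{\beta,a}$ be the system on $V_\beta^-$ consisting of the maps
$$f\mapsto[e,f]+a(e,f)\one,\qquad e\in V_\beta^+,$$
and put $A_\beta=A_{\beta,0}$. Let $k=0$. Then \eqref{eq-rec} says that $A_\beta$ is singular on $N$. By \eqref{eq-schur},
\begin{equation}\label{eq-twist}
N_\lambda\text{ is $\beta$-degenerate}\iff A_{\beta,\,r\lambda(h_\beta)}\text{ is singular on }N .
\end{equation}
Since $(\sigma x)_{(n)}=\zeta^nx_{(n)}$, a $\beta$-degenerate module is also $\sigma\beta$-degenerate. So the set $J'$ in Theorem \ref{the-main} is $\sigma$-stable.

We regard $W[z^{\pm1}]$ as an $\hl$-module, with $t$ acting as $z$, $d$ as $z\partial_z$ and $c$ as zero.

\begin{lemma}\label{lem-sub}
The solutions of $(W,A)$ form an $\hl$-submodule of $W[z^{\pm1}]\otimes N$, stable under multiplication by $z^{\pm1}$. If the system is singular, then the components of its solutions span $N$.
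\end{lemma}

\begin{proof}
Stability under $z^{\pm1}$ is clear. Let $\mu(\alpha t^n,w)$ be the coefficient of $z^{-n}$ in $\alpha(z)w$, so that $\mu(\alpha t^n,fz^j\otimes v)=(\alpha f)_{(n+j)}v$. For $F\in\cL(\fl)$, formula \eqref{eq-com1} gives
$$F\mu(\alpha t^n,w)=\mu(F\cdot\alpha t^n,w)+\mu(\alpha t^n,F\cdot w).$$
This holds for all $n$ if $k=0$, and for all large $|n|$ otherwise. The same identity holds for $d$. This proves the first statement.

For $F\in\hl$ we have $F(\xi\otimes1)w=(\xi\otimes1)(F\cdot w)-((\xi\circ F)\otimes1)w$. Hence the components of solutions span a submodule of the irreducible module $N$.
\end{proof}

Let $(W_i,A_i)$, $1\le i\le p$, be systems. Let $\omega$ be a Laurent polynomial in $y_1,\dots,y_p$ with coefficients in $W_1\otimes\dots\otimes W_p\otimes N$, and let $A_i(y_i)$ act on the factors $W_i$ and $N$. We allow $\omega$ to involve further tensor factors and further polynomial variables.

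\begin{lemma}\label{lem-peel}
Suppose that $\omega\ne0$ and that $A_1(y_1)\cdots A_p(y_p)\omega$ is negligible in $y_1,\dots,y_p$. Then for some $j$ the series $A_{j+1}(y_{j+1})\cdots A_p(y_p)\omega$ has a nonzero coefficient $\omega'$, with respect to $y_{j+1},\dots,y_p$, such that $A_j(y_j)\omega'$ is negligible in $y_j$. In particular, $A_j$ is singular.
\end{lemma}

\begin{proof}
Let $C$ be the constant given by the assumption. Put $\omega_j=A_j(y_j)\cdots A_p(y_p)\omega$ and $\omega_{p+1}=\omega$. Take the largest $j\le p$ for which the coefficient of $\omega_j$ at $y_j^{n_j}\cdots y_p^{n_p}$ vanishes whenever $|n_j|,\dots,|n_p|\ge C$. Then $\omega_{j+1}$ has a nonzero coefficient $\omega'$ with $|n_{j+1}|,\dots,|n_p|\ge C$, and $\omega'$ has the required property. A suitable linear functional on the remaining factors and variables turns $\omega'$ into a nonzero solution of $A_j$.
\end{proof}

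\section{Irreducibility of generalized Imaginary Verma modules}\label{s4}

This section proves parts (i) and (iii) of Theorem \ref{the-main}. Both rest on the following result, in which $k$ is arbitrary.

\begin{theorem}\label{the-inv}
If none of the systems $A_\beta$, $\beta\in\Pi\setminus J$, is singular on $N$, then $M_J(N)^{\cL(\n)}=N$.
\end{theorem}

Let $\m$ be a $\sigma$-stable subalgebra of $\n$. Then $\cL(\m)$ is a subalgebra of $\G$, and also a Lie algebra over $R=\C[t^{\pm r}]$.

\begin{lemma}\label{lem-sep}
Let $\cV$ be a torsion free $R$-module with an $R$-bilinear action of $\cL(\m)$, and let $E$ be any $\cL(\m)$-module. Then $(\cV\otimes E)^{\cL(\m)}=\cV^{\cL(\m)}\otimes E^{\cL(\m)}$.
\end{lemma}

\begin{proof}
Let $w$ be invariant, and choose a finite dimensional subspace $\cV_0\subset\cV$ with $w\in\cV_0\otimes E$. For $F\in\cL(\m)$ and $q\in R$ we have
$$(q\otimes1)(1\otimes F)w=-(qF\otimes1)w=(1\otimes qF)w\in\cV_0\otimes E .$$
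No nonzero element of $\cV$ generates a finite dimensional $R$-module. So $(1\otimes F)w=0$, and then $(F\otimes1)w=0$ as well.
\end{proof}

Let $M^{(m)}\subset M_J(N)$ be spanned by the vectors $F^1\cdots F^jv$ with $j\le m$, $F^i\in\cL(\n^-)$ and $v\in N$.

\begin{lemma}\label{lem-top}
Let $m\ge1$, let $e_1,\dots,e_m\in\g_1$, and put $X=D\,e_1(y_1)\cdots e_m(y_m)$. Then $XM^{(m-1)}=0$ and
$$XF^1\cdots F^mv=D\sum_{\tau\in\mathfrak S_m}[e_1(y_1),F^{\tau(1)}]\cdots[e_m(y_m),F^{\tau(m)}]\,v .$$
\end{lemma}

\begin{proof}
For $F\in\cL(\n^-)$ the commutator $[e_i(y_i),F]$ is a field, by \eqref{eq-com1}. So locality gives
$$XFu=FXu+\sum_iD\,[e_i(y_i),F]\prod_{j\ne i}e_j(y_j)\,u .$$
The polynomial $D$ is divisible by the corresponding polynomial in any $m-1$ of the variables, and $XN=0$. Induction on $l$, for all $m>l$ at once, now shows that $XM^{(l)}=0$. Next take $F=F^1$ and $u=F^2\cdots F^mv$. The term $FXu$ vanishes, and the formula follows by induction on $m$.
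\end{proof}

\subsection{Proof of Theorem \ref{the-inv}}

Suppose that $u\in M^{(m)}\setminus M^{(m-1)}$ is invariant, with $m\ge1$. By the PBW theorem, $M^{(m)}/M^{(m-1)}\simeq S^m\cV\otimes N$ as $\cL(\n)$-modules, where $\cV=\G/\cP_J$. By \eqref{eq-tr} and \eqref{eq-trans} we have $\cV^{\cL(\n)}=\cL(\g_{-1})$. Embed $S^m\cV$ in $\cV^{\otimes m}$ and apply Lemma \ref{lem-sep} $m$ times. We find that, modulo $M^{(m-1)}$, the vector $u$ is a sum of terms $F^1\cdots F^mv$ with all $F^i\in\cL(\g_{-1})$.

Replace each such term by $\sum_\tau F^{\tau(1)}(y_1)\otimes\dots\otimes F^{\tau(m)}(y_m)\otimes v$, where $F(y)$ is $F$ with $y$ substituted for $t$. The sum is a nonzero Laurent polynomial with coefficients in $\g_{-1}^{\otimes m}\otimes N$. Choose $\beta_1,\dots,\beta_m$ so that its projection $\omega$ to $V^-_{\beta_1}\otimes\dots\otimes V^-_{\beta_m}\otimes N$ is nonzero.

For $e\in V_\beta^+$ and $F\in\cL(\g_{-1})$, the field $[e(y),F]$ equals $\sum_jy^j[e,F_j](y)$ plus $k$ times a Laurent polynomial. Only the projection of $F_j$ to $V_\beta^-$ contributes to this sum. Now apply Lemma \ref{lem-top} with arbitrary $e_i\in V^+_{\beta_i}$. Since $Xu=0$, the series
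$$A_{\beta_1}(y_1)\cdots A_{\beta_m}(y_m)(D\omega)$$
is negligible. As $D\omega\ne0$, Lemma \ref{lem-peel} shows that some $A_{\beta_j}$ is singular, a contradiction. \qed

\subsection{Proof of Theorem \ref{the-main}(i) and (iii)}

Here $k=0$. If $N$ is not $\beta$-degenerate for any $\beta$, then $M_J(N)$ is irreducible by Theorem \ref{the-inv} and Proposition \ref{prop-inv}.

Conversely, let $\sum_if_it^{n_i}\otimes v_i\ne0$ satisfy \eqref{eq-rec}. By \eqref{eq-tr}, after multiplying it by a power of $t$ we may assume that $u=\sum_i(f_i)_{(n_i)}v_i$ is a nonzero vector of $M_J(N)$. It has degree $-1$. For $E=\sum_jE_jt^j\in\cL(\g_1)$ we get
$$Eu=\sum_j\sum_i[E_j,f_i]_{(j+n_i)}v_i=0,$$
because only the projection of $E_j$ to $V_\beta^+$ contributes. The spaces $\cL(\g_j)$ with $j\ge2$ kill $u$ for reasons of degree. Hence $M_J(N)$ is reducible, and (i) is proved.

The module $M_{J'}(N')$ is a quotient of $M_J(N)$. So by (i), part (iii) will follow if $N'$ is not $\beta$-degenerate for any $\beta\notin J'$. Let $W\supset V_\beta^-$ be the irreducible $\fl_{J'}$-module attached to such a $\beta$, and put $\m=\n_J\cap\fl_{J'}$.

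Suppose that $N'$ is $\beta$-degenerate. By Lemma \ref{lem-sub}, the solutions form a nonzero $\hl_{J'}$-submodule of $W[z^{\pm1}]\otimes N'$. In the grading defined by $J$ the degrees of this module are bounded above, so there is a nonzero $\cL(\m)$-invariant solution $w$. By Lemma \ref{lem-sep} and Proposition \ref{prop-inv}, we have $w\in W^{\m}[z^{\pm1}]\otimes N$.

The $\fl_J$-module $W^\m$ is irreducible, since each of its highest weight vectors is a highest weight vector of $W$. Thus $W^\m=V_\beta^-$. Restricting the equations for $w$ to $e\in V_\beta^+$, we see that $N$ is $\beta$-degenerate. This contradicts $\beta\notin J'$. \qed

\section{Exceptional twists}\label{s5}

We fix an irreducible $\hl$-module $N$, and singular will mean singular on $N$. The next theorem reduces Theorem \ref{the-main}(ii) to a finite dimensional problem. It is analogous to the involutivity of characteristic varieties, although the proof does not use that theory.

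\begin{theorem}\label{the-sub}
Let $k=0$. There is a Lie subalgebra $\s\subset\e$ with $\one\notin\s$ such that, for every singular system $(W,A)$, some nonzero $f\in W$ satisfies $Af\subset\s$.
\end{theorem}

We first show that two singular systems can be solved simultaneously. In the lemmas below $k$ is arbitrary. An elimination with commuting operator coefficients, similar to the one in the next lemma, was used for Heisenberg algebras in \cite{GKMOS}.

\begin{lemma}\label{lem-cramer}
Let $(W,A)$ be singular, and let $N_0\subset N$ be a finite dimensional subspace. There are $p\ge1$ and a nonzero $P\in W^{\otimes p}[y_1^{\pm1},\dots,y_p^{\pm1}]$ such that $A(y_1)\cdots A(y_p)(P\otimes v)$ is negligible for all $v\in N_0$.
\end{lemma}

\begin{proof}
Let $\sum_{i=1}^pf_i\otimes v_i$ be a solution, with $f_1,\dots,f_p\in W[z^{\pm1}]$ linearly independent over $\C$. Choose $\alpha_1,\dots,\alpha_p\in A$, and let $a_{ji}$ be the field $v\mapsto\alpha_j(y_j)(f_i(y_j)\otimes v)$. For each $j$ the series $\sum_ia_{ji}v_i$ is negligible in $y_j$. Entries from different rows of the matrix $(a_{ji})$ commute after multiplication by $D$. So Cramer's rule applies, and with $a^*_{ji}$ denoting the cofactors it gives
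$$D\det(a)\,v_i=D\sum_ja^*_{ji}\sum_la_{jl}v_l .$$
The right hand side is negligible. Therefore the nonzero polynomial
$$P=D\sum_{\tau\in\mathfrak S_p}\operatorname{sgn}(\tau)\,f_{\tau(1)}(y_1)\otimes\dots\otimes f_{\tau(p)}(y_p)$$
has the required property on the span of $v_1,\dots,v_p$.

By Lemma \ref{lem-sub}, $N_0$ is contained in a finite sum of such spans. Take the tensor product of the corresponding polynomials, in disjoint groups of variables, and multiply it by the polynomial $D$ in all the variables. The result works for each of the spans, since by locality any one group of operators may be applied first.
\end{proof}

For $\alpha\in\Hom(W,\e)$ and $\alpha'\in\Hom(W',\e)$ define linear maps on $W\otimes W'$ by
$$[\alpha,\alpha'](f\otimes f')=[\alpha f,\alpha'f'],\qquad(\alpha,\alpha')(f\otimes f')=(\alpha f,\alpha'f').$$
Here the form is extended to $\e$ by $(\one,\e)=0$. For two systems $(W,A)$ and $(W',A')$, let $A\boxtimes A'$ be the system on $W\otimes W'$ spanned by $A\otimes W'^*$ and $W^*\otimes A'$.

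\begin{lemma}\label{lem-joint}
Let $(W,A)$ and $(W',A')$ be singular. Then $A\boxtimes A'$ has a nonzero solution $\bar w$ such that, for all $\alpha\in A$ and $\alpha'\in A'$,
$$[\alpha,\alpha'](z)\,\bar w=0\quad\text{if }k=0,\qquad\qquad\big((\alpha,\alpha')\otimes1\big)\bar w=0\quad\text{if }k\ne0 .$$
\end{lemma}

\begin{proof}
Let $u(z_1)$ be a nonzero solution of $A$. Take $P$ from Lemma \ref{lem-cramer}, for the system $A'$ and the space of components of $u$. Put
$$\omega=\prod_{i=1}^p(z_1^r-y_i^r)^2\;P\otimes u\ne0 .$$
Then $A'(y_1)\cdots A'(y_p)\omega$ is negligible in $y_1,\dots,y_p$. Let $j$ and $\omega'$ be given by Lemma \ref{lem-peel}. The scalar factor in $\omega$ allows us to move $A(z_1)$ past each $A'(y_i)$, so $A(z_1)\omega'$ is negligible in $z_1$. Write $z_2=y_j$, and apply a suitable linear functional to the factors and variables with index $i\ne j$. We obtain a nonzero $w\in(W\otimes W'\otimes N)[z_1^{\pm1},z_2^{\pm1}]$ such that
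\begin{equation}\label{eq-joint}
A(z_1)w\text{ is negligible in }z_1,\qquad A'(z_2)w\text{ is negligible in }z_2 .
\end{equation}

If $w=(z_1-z_2)w'$, then $w'$ also satisfies \eqref{eq-joint}. Indeed, regard $A(z_1)w'$ as a Laurent polynomial in $z_2$ whose coefficients are series in $z_1$ modulo negligible ones. Multiplication by $z_1-z_2$ is injective on such polynomials, as one sees from the top coefficient. The second condition is symmetric. So we may assume that $\bar w=w(z,z)$ is nonzero. Expanding $w$ in powers of $z_2$, and then in powers of $z_1$, shows that $\bar w$ is a solution of $A\boxtimes A'$.

By \eqref{eq-joint}, the series $\big(\alpha(z_1)\alpha'(z_2)-\alpha'(z_2)\alpha(z_1)\big)w$ is negligible in $z_1,z_2$. The element $\one$ does not contribute to it, so we may replace $\alpha$ and $\alpha'$ by their projections to $\fl$. Write
$$(\alpha\otimes\alpha'\otimes1)w=\sum_\nu x_\nu\otimes x'_\nu\otimes v_\nu\,z_1^{i_\nu}z_2^{j_\nu}.$$
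Fix $q\in\Z$ and put $q_\nu=q+i_\nu+j_\nu$. By \eqref{eq-com2}, the coefficient of $z_1^{n-q}z_2^{-n}$ in our series is
$$\sum_{s=0}^{r-1}\sum_\nu\zeta^{-s(n+j_\nu)}\Big([x_\nu,\sigma^sx'_\nu]_{(q_\nu)}+(q-n+i_\nu)\,\delta_{q_\nu,0}\,(x_\nu,\sigma^sx'_\nu)\,k\Big)v_\nu .$$
This has the form $\sum_s\zeta^{-sn}(b_s+nb_s')$, with $b_s,b'_s\in N$ independent of $n$, and it vanishes for all large $n$. Hence $b_0=b_0'=0$. If $k=0$, then $b_0$ is the coefficient of $z^{-q}$ in $[\alpha,\alpha'](z)\bar w$. For any $k$, the vector $b_0'$ is $-k$ times the coefficient of $z^{-q}$ in $((\alpha,\alpha')\otimes1)\bar w$.
\end{proof}

Let $\cO=\bigoplus_m\cO_m$ be the ring of polynomial functions on $W$. We identify $S^mW$ with the space of symmetric tensors, whose dual is $\cO_m$. For $m\ge1$ let $S^mA$ be the system on $S^mW$ obtained by restricting $A^{\boxtimes m}$. In other words,
$$S^mA=\cO_{m-1}A\subset\cO_m\otimes\e=\Hom(S^mW,\e).$$

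\begin{corollary}\label{cor-sym}
If $(W,A)$ is singular, then $S^mA$ is singular for every $m\ge1$.
\end{corollary}

\begin{proof}
Let $l=m\dim W$. By Lemma \ref{lem-joint} the system $A^{\boxtimes l}$ is singular, and $\mathfrak S_l$ acts on its solutions. By Schur-Weyl duality, the Young diagram of each irreducible constituent has at most $\dim W$ rows, so its first row has length at least $m$. By the branching rule there is a nonzero solution fixed by $\mathfrak S_m$. Contracting its last $l-m$ factors with a suitable functional gives a nonzero solution of $S^mA$.
\end{proof}

We also need two classical facts from finite dimensional algebra.

\begin{lemma}\label{lem-null}
Let $K,K'$ be finite dimensional spaces. Let $B$ be a set of bilinear forms on $K\times K'$ with no common zero $(f,f')$ in which both $f$ and $f'$ are nonzero. Then for large $m$ the space $(S^mK\otimes S^mK')^*$ is spanned by the products $b\,\xi\xi'$, where $b\in B$ and $\xi,\xi'$ are forms of degree $m-1$ on $K,K'$.
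\end{lemma}

\begin{proof}
By the Nullstellensatz, the ideal generated by $B$ contains a power of each product of a coordinate on $K$ and a coordinate on $K'$. So it contains all monomials of bidegree $(m,m)$ for large $m$.
\end{proof}

Let $\Omega=\sum_i\operatorname{ad}x_i\otimes\operatorname{ad}x^i$ act on $V_\beta^-\otimes V_\beta^-$, where $\{x_i\}$ and $\{x^i\}$ are dual bases of $\fl$. Viewing $e,e'\in V_\beta^+$ as functionals on $V_\beta^-$, we have
\begin{equation}\label{eq-omega}
(1\otimes e')\,\Omega(f\otimes f')=-[[e',f'],f],\qquad(e\otimes e')\,\Omega(f\otimes f')=([e,f],[e',f']).
\end{equation}

\begin{lemma}\label{lem-cartan}
Let $\pi$ be the projection of $V_\beta^-\otimes V_\beta^-$ onto its irreducible component of highest weight $-2\beta$. Then $\pi$ is a polynomial in $\Omega$, and its image consists of symmetric tensors. If $f,f'\ne0$, then $\pi(f\otimes f')\ne0$ and $\Omega(f\otimes f')\ne0$.
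\end{lemma}

\begin{proof}
This component is generated by the tensor square of a highest weight vector, so it is symmetric. By the formula for Casimir eigenvalues, $\Omega$ acts on it by $(\beta,\beta)\ne0$ and on all other components by smaller scalars. Hence $\pi$ is a polynomial in $\Omega$.

Let $g$ be a general element of the connected Levi subgroup with Lie algebra $\fl$. By irreducibility, both $gf$ and $gf'$ have a nonzero component of weight $-\beta$. So $g\pi(f\otimes f')=\pi(gf\otimes gf')\ne0$. The last statement follows from $\pi\Omega=(\beta,\beta)\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{the-sub}}

For a system $(W,A)$ and a subspace $\s\subset\e$ put
$$K_A(\s)=\{f\in W\mid Af\subset\s\},\qquad Z(A)=\{\s\mid K_A(\s)\ne0\}.$$
Since $\mathbb P(W)$ is complete, $Z(A)$ is closed in the union of the Grassmannians of $\e$. We have $K_{A\boxtimes A'}(\s)=K_A(\s)\otimes K_{A'}(\s)$, and so $Z(A\boxtimes A')=Z(A)\cap Z(A')$.

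Singular systems exist, for example $(\C,0)$. By the descending chain condition on closed sets, we can choose a singular system $(W,A)$ with $Z(A)$ minimal. Lemma \ref{lem-joint} then gives
\begin{equation}\label{eq-min}
Z(A)\subset Z(A')\quad\text{for every singular system }A'.
\end{equation}
It remains to find in $Z(A)$ a subalgebra that does not contain $\one$.

\medskip
{\em Step 1. There is a nonzero $f\in W$ with $\one\notin Af$.}

For $m\ge1$ let $I_m$ consist of those $q\in\cO_m$ for which $(q\otimes1)w=0$ for all solutions $w$ of $S^mA$. Contraction with a linear form sends solutions of $S^{m+1}A$ to solutions of $S^mA$. Hence $I=\bigoplus_{m\ge1}I_m$ is an ideal of $\cO$. By Corollary \ref{cor-sym}, $I_m\ne\cO_m$ for all $m$. So $I$ has a minimal prime $\p$ whose zero set is not $\{0\}$. As an associated prime of a homogeneous ideal, $\p$ is homogeneous, and $\p=\{q\mid gq\in I\}$ for some homogeneous $g\in\cO$.

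Suppose that $\one\in Af$ for every nonzero $f$ in the zero set of $\p$. The rank of a matrix over $\cO/\p$ can be computed at a general point of that set. So $\one$ lies in the span of $A$ over the fraction field of $\cO/\p$. Clearing denominators and taking a homogeneous component, we find $l\ge1$, $q\in\cO_l\setminus\p$ and $\gamma\in\cO_{l-1}A$ with $\gamma-q\one\in\p\otimes\e$.

Let $m=\deg(gq)$. Then $g\gamma\in S^mA$ and $g\gamma-gq\one\in I_m\otimes\e$. For every solution $w$ of $S^mA$ we obtain
$$0=(g\gamma)(z)\,w=(gq\otimes1)w .$$
Thus $gq\in I$ and $q\in\p$, a contradiction.

\medskip
{\em Step 2. Every element $\s$ of $Z(A)$ that is minimal under inclusion is a subalgebra.}

Put $K=K_A(\s)$. For each nonzero $f\in K$ the subspace $Af\subset\s$ belongs to $Z(A)$, so $Af=\s$. Suppose that some $\eta\in\e^*$ vanishes on $\s$ but not on $[\s,\s]$. Then the forms $\eta\circ[\alpha,\alpha']$, with $\alpha,\alpha'\in A$, satisfy the hypothesis of Lemma \ref{lem-null} on $K\times K$. Take $m$ as in that lemma.

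Let $A'$ be the system spanned by $S^mA\boxtimes S^mA$ and all $[\gamma,\gamma']$ with $\gamma,\gamma'\in S^mA$. It is singular by Corollary \ref{cor-sym} and Lemma \ref{lem-joint}. By \eqref{eq-min} there is a nonzero $T\in K_{A'}(\s)$. Since $K_{S^mA}(\s)=S^mK$, we have $T\in S^mK\otimes S^mK$. Moreover, $T$ is killed by all the functionals
$$\eta\circ[\xi\alpha,\xi'\alpha']=(\eta\circ[\alpha,\alpha'])\,\xi\xi',\qquad\xi,\xi'\in\cO_{m-1}.$$
This contradicts Lemma \ref{lem-null}.

\medskip
Finally, take $f$ from Step 1. Then $Af\in Z(A)$, and any minimal element of $Z(A)$ contained in $Af$ has the required properties. \qed

\subsection{Proof of Theorem \ref{the-main}(ii)}

By \eqref{eq-twist} we must show that $A_{\beta,a}$ is singular for at most one $a\in\C$. Suppose that $A_{\beta,a}$ and $A_{\beta,b}$ are singular and $a\ne b$. Take $\s$ from Theorem \ref{the-sub}. Then
$$K_a=\{f\in V_\beta^-\mid[e,f]+a(e,f)\one\in\s\text{ for all }e\in V_\beta^+\}$$
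and the analogous space $K_b$ are nonzero. Since $\one\notin\s$, we have $K_a\cap K_b=0$.

Let $\s_0$ be the projection of $\s$ to $\fl$, so that $[\s_0,\s]\subset\s$. Write $\alpha_ef=[e,f]+a(e,f)\one$. For $x\in\s_0$ and $f\in K_a$, invariance of the form gives
$$\alpha_e[x,f]=[x,\alpha_ef]-\alpha_{[x,e]}f\in\s .$$
So $K_a$ is stable under $\s_0$, and so is $K_b$. Also, $\s_0$ contains $[V_\beta^+,K_a]$ and $[V_\beta^+,K_b]$. The first formula in \eqref{eq-omega} now shows that $\Omega(K_a\otimes K_b)\subset K_a\otimes V_\beta^-$. By symmetry, $\Omega(K_a\otimes K_b)\subset V_\beta^-\otimes K_b$.

Thus $K_a\otimes K_b$ is stable under $\Omega$, and hence under $\pi$. By Lemma \ref{lem-cartan} it contains a nonzero symmetric tensor. But such a tensor lies in
$$(K_a\otimes K_b)\cap(K_b\otimes K_a)=(K_a\cap K_b)^{\otimes2}=0 .$$
This contradiction completes the proof of Theorem \ref{the-main}. \qed

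\subsection{Proof of Theorem \ref{the-nonzero}}

Let $k\ne0$, and suppose that some $A_\beta$ is singular. By \eqref{eq-omega} and Lemma \ref{lem-cartan}, the forms $(\alpha,\alpha')$ with $\alpha,\alpha'\in A_\beta$ satisfy the hypothesis of Lemma \ref{lem-null}. So for large $m$ the functionals $(\gamma,\gamma')$ with $\gamma,\gamma'\in S^mA_\beta$ span the dual of $S^mV_\beta^-\otimes S^mV_\beta^-$. By Corollary \ref{cor-sym} and Lemma \ref{lem-joint}, all of them kill some nonzero $\bar w$, which is impossible. Hence no $A_\beta$ is singular, and $M_J(N)$ is irreducible by Theorem \ref{the-inv} and Proposition \ref{prop-inv}. \qed

\section{Explicit criteria}\label{s6}

In this section $k=0$.

\subsection{Generalized loop modules}

Let $J=\emptyset$, so that $\hl$ is the sum of the Heisenberg and Cartan subalgebras of $\G$. We recall its irreducible weight modules of central charge zero \cite{Ch}. A functional $\psi$ on $\cL(\h)$ defines a homomorphism $S(\cL(\h))\to\C[u^{\pm1}]$ by $ht^n\mapsto\psi(ht^n)u^n$. The modules in question are those images of such homomorphisms which equal $\C$ or $\C[u^{\pm q}]$ for some $q\ge1$. The element $d$ acts as $u\partial_u$ plus a constant.

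Call a sequence $(a_n)_{n\in\Z}$ {\em recurrent} if there is a nonzero Laurent polynomial $\sum_jc_jz^j$ such that $\sum_jc_ja_{n+j}=0$ for all $n\in\Z$.

\begin{corollary}\label{cor-loop}
Let $N$ be an irreducible weight $\hl_\emptyset$-module of central charge zero, defined by $\psi$. Then $J'$ is the set of simple roots $\beta$ for which the sequence $\psi((h_\beta)_{(n)})$ is recurrent. The module $M_\emptyset(N)$ is irreducible if and only if there are no such roots. In all cases $L_\emptyset(N)\simeq M_{J'}(N')$, and $N'$ has finite dimensional weight spaces.
\end{corollary}

\begin{proof}
Here $V_\beta^\pm$ are one dimensional, and $[V_\beta^+,V_\beta^-]=\C h_\beta$. If $A_\beta$ has a nonzero solution, then by Lemma \ref{lem-sub} it has one that is an eigenvector of $d$. Such a solution has the form $\sum_jc_jz^j\otimes u^{l-j}$, and \eqref{eq-rec} becomes a recurrence with coefficients $c_j$.

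Conversely, suppose that the sequence is recurrent. If $N=\C[u^{\pm q}]$, replace $\sum_jc_jz^j$ by a nonzero multiple that lies in $\C[z^{\pm q}]$. Then $\sum_jc_jz^j\otimes u^{-j}$ is a solution. If $N=\C$, the sequence vanishes for $n\ne0$, hence for all $n$, and $N$ is again $\beta$-degenerate.

In view of Theorem \ref{the-main}, only the statement on weight spaces remains. It follows by a standard argument (cf.\ \cite{BZ}). Choose a nonzero $p\in\C[t^{\pm r}]$ with $\psi(p\,(h_\beta)_{(n)})=0$ for all $\beta\in J'$ and $n\in\Z$. Let $E$ be the irreducible $\cL(\fl_{J'})$-module with a highest weight vector $v$ of weight $\psi$, and let $\mathfrak a$ be the ideal $p\,\cL([\fl_{J'},\fl_{J'}])$. The space $\mathfrak av$ generates a proper submodule, so $\mathfrak aE=0$. Hence $E$ is generated from $v$ by a finite dimensional quotient of $\cL(\n_\emptyset^-\cap\fl_{J'})$, and its $\h^\sigma$-weight spaces are finite dimensional. Finally, $N'$ is a subquotient of the loop module $E\otimes\C[u^{\pm1}]$.
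\end{proof}

For $N=\C$ this recovers Futorny's criterion for reduced Imaginary Verma modules.

\subsection{Smooth modules}

Now let $J$ be arbitrary. A module $N$ is {\em smooth} if, for all $x\in\fl$ and $v\in N$, we have $x_{(n)}v=0$ for large $n$. Highest weight modules and relaxed highest weight modules for the standard triangular decomposition of $\hl$ are examples. The ideal $\mathfrak i_\beta=[V_\beta^+,V_\beta^-]$ of $\fl$ is the orthogonal complement of the kernel of the action of $\fl$ on $V_\beta^-$. So it is spanned by $h_\beta$ and the simple ideals of $\fl$ whose Dynkin diagrams are joined to $\beta$.

\begin{corollary}\label{cor-smooth}
Let $N$ be an irreducible smooth $\hl$-module of central charge zero. Then $M_J(N)$ is reducible if and only if there is $\beta\in\Pi\setminus J$ such that $x_{(n)}N=0$ for all $x\in\mathfrak i_\beta$ and $n\in\Z$.
\end{corollary}

\begin{proof}
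If the condition holds for $\beta$, then $N$ is clearly $\beta$-degenerate. For the converse we use a cancellation argument familiar from vertex algebras (cf.\ \cite{DL}).

Suppose that $A_\beta$ is singular. Let $w$ be a solution, and for $x\in\fl$ let $x(y)$ act on the factor $N$. By locality, $(z^r-y^r)^2A_\beta(z)x(y)w=0$. Since $N$ is smooth, $A_\beta(z)x(y)w$ lies in a vector space over the field $\C((z))((y))$, and so it is zero. Thus the solutions are stable under $1\otimes\cL(\fl)$. By Lemma \ref{lem-sub} and \eqref{eq-tr} they are stable under $\fl\otimes1$, and hence under $\operatorname{End}(V_\beta^-)\otimes1$.

It follows that there are linearly independent $q_1,\dots,q_p\in\C[z^{\pm1}]$ and nonzero $v_1,\dots,v_p\in N$ such that $\sum_iq_i(z)x(z)v_i=0$ for all $x\in\mathfrak i_\beta$. Cramer's rule, as in Lemma \ref{lem-cramer}, gives
$$D\det\big(q_i(y_j)\big)\,x_1(y_1)\cdots x_p(y_p)v_1=0,\qquad x_1,\dots,x_p\in\mathfrak i_\beta .$$
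By smoothness the nonzero polynomial factor can again be cancelled. Let $\widehat{\mathfrak i}_\beta$ be the ideal of $\hl$ spanned by $c$ and all $x_{(n)}$ with $x\in\mathfrak i_\beta$. We have shown that every product of $p$ elements of $\widehat{\mathfrak i}_\beta$ kills $v_1$. So the $\widehat{\mathfrak i}_\beta$-invariants form a nonzero submodule of $N$, which must equal $N$. Theorem \ref{the-main}(i) completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{the-main}(iii) reduces the study of $L_J(N)$ to the case where $N$ is degenerate for every simple root outside $J$. It does not describe $L_J(N)$ in that case. For $J=\emptyset$ and weight modules, Corollary \ref{cor-loop} shows that what remains is the finite multiplicity problem studied in \cite{CHZ}. For general $J$ we do not know whether the degenerate modules can be classified in terms of the subalgebras given by Theorem \ref{the-sub}.
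\end{remark}

\begin{thebibliography}{GKMOS}

\bibitem[AFO]{AFO} J. C. Arias, V. Futorny, A. de Oliveira, The category of reduced imaginary Verma modules, arXiv:2307.04306.

\bibitem[BBFK]{BBFK} V. Bekkert, G. Benkart, V. Futorny, I. Kashuba, New irreducible modules for Heisenberg and affine Lie algebras, J. Algebra 373 (2013), 284--298.

\bibitem[BZ]{BZ} Y. Billig, K. Zhao, Weight modules over exp-polynomial Lie algebras, J. Pure Appl. Algebra 191 (2004), 23--42.

\bibitem[CF]{CF} M. C. Cardoso, V. Futorny, Affine Lie algebras representations induced from Whittaker modules, arXiv:2203.13033.

\bibitem[Ch]{Ch} V. Chari, Integrable representations of affine Lie-algebras, Invent. Math. 85 (1986), 317--335.

\bibitem[CP]{CP} V. Chari, A. Pressley, New unitary representations of loop groups, Math. Ann. 275 (1986), 87--104.

\bibitem[CHZ]{CHZ} F. Chen, X. Huang, R. Zhou, Parabolic induction for Takiff algebras and character formulas in Chari's category $\widetilde{\mathcal O}$, arXiv:2610.02787.

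\bibitem[Co]{Co} B. Cox, Verma modules induced from nonstandard Borel subalgebras, Pacific J. Math. 165 (1994), 269--294.

\bibitem[DL]{DL} C. Dong, J. Lepowsky, Generalized vertex algebras and relative vertex operators, Progress in Math. 112, Birkh\"auser, 1993.

\bibitem[F1]{F1} V. Futorny, Imaginary Verma modules for affine Lie algebras, Canad. Math. Bull. 37 (1994), 213--218.

\bibitem[F2]{F2} V. Futorny, Representations of affine Lie algebras, Queen's Papers in Pure and Appl. Math. 106, Kingston, 1997.

\bibitem[F3]{F3} V. Futorny, Verma type modules of level zero for affine Lie algebras, Trans. Amer. Math. Soc. 349 (1997), 2663--2685.

\bibitem[FK1]{FK1} V. Futorny, I. Kashuba, Induced modules for affine Lie algebras, SIGMA 5 (2009), 026.

\bibitem[FK2]{FK2} V. Futorny, I. Kashuba, Structure of parabolically induced modules for affine Kac-Moody algebras, J. Algebra 500 (2018), 362--374; arXiv:1610.07082.

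\bibitem[FT]{FT} V. Futorny, S. Tantubay, Whittaker constructions for quantum affine algebras, arXiv:2606.04554.

\bibitem[GKMOS]{GKMOS} M. Guerrini, I. Kashuba, O. Morales, A. de Oliveira, F. J. Santos, Generalized Imaginary Verma and Wakimoto modules, arXiv:2201.07617.

\bibitem[GLZ]{GLZ} X. Guo, R. Lu, K. Zhao, Classification of irreducible Harish-Chandra modules over the loop-Virasoro algebra, arXiv:0801.4217.

\bibitem[JK]{JK} H. P. Jakobsen, V. G. Kac, A new class of unitarizable highest weight representations of infinite-dimensional Lie algebras, Lecture Notes in Phys. 226, Springer, 1985, 1--20.

\bibitem[K]{K} V. G. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem[W]{W} B. J. Wilson, Imaginary highest-weight representation theory and symmetric functions, arXiv:math/0702855.

\end{thebibliography}

\end{document}
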